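\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mor*}{Morley's Theorem up to perturbation}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\newtheorem*{exm*}{Example}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ent}{ent}
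\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}}
\newcommand{\dimP}{\dim_{\mathrm P}}

\begin{document}

\title{Consistent failure of Morley's Theorem up to perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that Morley's categoricity theorem, with isomorphism
  replaced by isomorphism up to arbitrarily small perturbation, is not
  provable in ZFC.
  We exhibit a complete theory of pure metric spaces whose models of
  uncountable density $\kappa$ are all at Lipschitz distance zero from
  one another if and only if every set of at most $\kappa$ reals has
  packing dimension zero.
  Under $\mathrm{MA}+\neg\mathrm{CH}$ this is true of $\aleph_1$ and
  false of the continuum.
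  The proof has two parts:
  \begin{enumerate}
  \item A Cantor-Bendixson and translation argument, reminiscent of Ben
    Yaacov's work on definable groups, showing that categoricity turns
    perturbation neighbourhoods into logical ones; and
  \item The construction of a perturbation system for which this
    happens in each arity, but not uniformly in the arity.
  \end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

By Morley's Theorem \cite{Morley}, a countable theory which is
categorical in one uncountable cardinal is categorical in all of them.
This was extended to metric structures, with density character in
place of cardinality, by Ben Yaacov \cite{BY:Morley} and by Shelah and
Usvyatsov \cite{ShelahUsvyatsov}.

For metric structures, however, exact isomorphism is often finer than
the relation one cares about.
Banach spaces are compared by means of the Banach-Mazur distance,
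metric spaces by means of the Lipschitz or the Gromov-Hausdorff
distance, and it is natural to identify two structures whose distance
is zero.
We then say that they are \emph{isomorphic up to perturbation}.
General frameworks for such notions are provided by the perturbation
systems of Ben Yaacov \cite{BY:Perturbations} and the distortion
systems of Hanson \cite{Hanson:Isomorphism}.
A good deal of model theory survives in this setting, including the
Ryll-Nardzewski Theorem \cite{BY:Perturbations} and the
characterisation of $\aleph_0$-stability by Morley ranks
\cite{BY:Topometric}.
This leads one to ask whether the following holds.

\begin{mor*}
  Let $T$ be a complete countable theory equipped with a perturbation
  system.
  If $T$ is $\kappa$-categorical up to perturbation for some
  uncountable $\kappa$, then it is so for every uncountable $\kappa$.
\end{mor*}

The problem was taken up by Hanson \cite{Hanson:Categoricity}, whose
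result is the closest one known to us: if all models of one
uncountable density are approximately saturated, then the same is true
in every uncountable density.
What is missing is the step from saturation to isomorphism.
In the exact setting this is the easy part, but here each stage of the
back-and-forth costs a positive error, and there are uncountably many
stages.
Nor can one reduce to the exact theorem, as the following shows.

\begin{exm*}
  Let $\bZ_2$ denote the $2$-adic integers.
  Consider sets $M$ equipped with a bijection $S$ and a labelling
  $\theta\colon M \to \bZ_2$ such that $\theta(Sx) = \theta(x)+1$.
  Each $S$-orbit has an invariant in $\bZ_2/\bZ$, so the theory of
  these structures is neither $\aleph_0$-stable nor categorical in any
  cardinal.
  On the other hand, the labels in each orbit are dense in $\bZ_2$.
  Between two such structures of the same uncountable cardinality
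  there is therefore a bijection which commutes with $S$ and moves all
  labels by as little as we like.
\end{exm*}

In the present paper we show that Morley's Theorem up to perturbation
cannot be proved, even for the Lipschitz distance between metric spaces
with no further structure.

\begin{thm*}
  There is a complete theory $T_{\Lip}$ of pure bounded metric spaces
  such that for every uncountable $\kappa$ the following are
  equivalent:
  \begin{enumerate}
  \item Any two models of $T_{\Lip}$ of density $\kappa$ are at
    Lipschitz distance zero.
  \item Every set of at most $\kappa$ reals has packing dimension
    zero.
  \end{enumerate}
  These conditions always fail for $\kappa \geq 2^{\aleph_0}$, and
  under Martin's Axiom they hold for every uncountable
  $\kappa < 2^{\aleph_0}$.
\end{thm*}

The equivalence is a theorem of ZFC, but it yields a counterexample
only under an additional hypothesis such as
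$\mathrm{MA}+\neg\mathrm{CH}$.
We do not obtain a counterexample in ZFC alone.
We do show that some hypothesis is unavoidable in the class of theories
from which the example is drawn, namely those of minimal flows.
For these, with arbitrary perturbation systems, Morley's Theorem up to
perturbation is independent of ZFC.

One step resembles Ben Yaacov's proof that type-definable groups in
$\aleph_0$-stable theories are definable \cite{BY:Groups}.
There one has to show that every metric neighbourhood of the group is a
logical neighbourhood.
A countability hypothesis makes the Cantor-Bendixson analysis
terminate, and one exploits the fact that translations (approximately)
respect this analysis.
We use Baire category and translations, with the perturbation distance in place of
the metric.
Categoricity in $\aleph_1$ then produces logical neighbourhoods for
tuples of each finite length separately.
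Categoricity in a cardinal which accommodates a non-meagre set of types
produces one neighbourhood for all lengths at once.
The counterexample lies in the gap between the two conclusions.

In Section~\ref{sec:Flows} we fix terminology and describe the theories
of minimal flows.

In Section~\ref{sec:Neighbourhoods} we carry out the translation
argument and prove a transfer theorem for these theories.

In Section~\ref{sec:First} we prove a version of the main theorem in
which countably many predicates are perturbed uniformly.

In Section~\ref{sec:Full} we code these predicates in a metric and
obtain the full version.

In Section~\ref{sec:Application} we derive the independence results,
and show in ZFC that saturation up to perturbation does not determine a
model up to perturbation.

\medskip

We assume that the reader knows the basics of continuous logic
\cite{BBHU}, and we regard classical theories as continuous ones.
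For cardinal characteristics we refer to \cite{Blass}.
Thus $\non(\cM)$ is the least size of a non-meagre set of reals,
$\add(\cN)$ is the least number of null sets whose union is not null,
and both lie between $\aleph_1$ and $2^{\aleph_0}$.
Statements about consistency are relative to the consistency of ZFC.
All logarithms are in base $2$.

\section{Perturbations and flows}
\label{sec:Flows}

\subsection{Perturbation systems}

\begin{dfn}
  \label{dfn:Perturbation}
  Let $T$ be a complete countable theory.
  \begin{enumerate}
  \item A \emph{perturbation system} for $T$ consists of a
    $[0,\infty]$-valued metric $\delta$ on each type space $\tS_n(T)$,
    which is lower semi-continuous in the logic topology.
  \item A \emph{correlation} between models $M$ and $N$ is a set
    $R \subseteq M \times N$ which projects onto both.
    Its \emph{distortion} is
    \begin{gather*}
      \dis(R) = \sup \bigl\{
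      \delta\bigl( \tp(\bar a),\tp(\bar b) \bigr)\colon
      n < \omega, \ (a_i,b_i) \in R \text{ for all } i < n
      \bigr\}.
    \end{gather*}
  \item Two models are \emph{isomorphic up to perturbation} if there
    are correlations of arbitrarily small distortion between them.
  \item The theory is \emph{$\kappa$-categorical up to perturbation} if
    any two of its models of density $\kappa$ are isomorphic up to
    perturbation.
  \end{enumerate}
\end{dfn}

We have left out the coherence conditions between different arities
which are imposed in \cite{BY:Perturbations}.
Our positive results do not need them, and so apply in the frameworks
of both \cite{BY:Perturbations} and \cite{Hanson:Isomorphism}.
The final form of the counterexample concerns the Lipschitz distance,
and does not depend on a choice of framework.

Distortion is unchanged by inversion and subadditive under composition,
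so isomorphism up to perturbation is an equivalence relation.

\begin{lem}
  \label{lem:Formula}
  For every formula $\varphi(\bar x)$ and $\eta > 0$ there is
  $\varepsilon > 0$ such that $\delta(p,q) \leq \varepsilon$ implies
  $|\varphi^p - \varphi^q| < \eta$.
\end{lem}
\begin{proof}
  The set of pairs $(p,q)$ with $|\varphi^p - \varphi^q| \geq \eta$ is
  compact.
  On this set $\delta$ is positive and lower semi-continuous, and
  therefore bounded away from zero.
\end{proof}

\subsection{The theory of a minimal flow}

By a \emph{minimal flow} we shall mean an action of a finitely
generated infinite group $\Gamma$, by homeomorphisms and with all
orbits dense, on a non-empty zero-dimensional compact metrisable space
$X$.

We associate with it a classical theory $T_X$.
The language has a unary function for each $\gamma \in \Gamma$ and a
unary predicate for each clopen subset of $X$.
The axioms say that $\Gamma$ acts freely, and that the predicates
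respect the Boolean operations and the action.
By Stone duality, a model of $T_X$ is the same thing as a non-empty
free $\Gamma$-set $M$ with an equivariant map $\theta\colon M \to X$.
We call $\theta(a)$ the \emph{label} of $a$.
The following is standard.

\begin{lem}
  \label{lem:QE}
  The theory $T_X$ is complete and superstable, and eliminates
  quantifiers.
\end{lem}
\begin{proof}
  Let $U \subseteq X$ be clopen and non-empty.
  Finitely many translates of $U$ cover $X$, so finitely many
  translates of $\theta^{-1}(U)$ cover the infinite set $M$, and
  $\theta^{-1}(U)$ is infinite.
  In an $\aleph_0$-saturated model, therefore, every point of $X$
  occurs as a label outside any given finite union of orbits.
  It follows that between two such models, the isomorphisms of finite
  (possibly empty) unions of orbits form a back-and-forth system.
  This gives completeness and quantifier elimination.
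  In particular there are at most $|A| + 2^{\aleph_0}$ types over a set
  $A$.
\end{proof}

\begin{ntn}
  For a non-empty family $\bar\xi = (\xi_i)_{i\in I}$ in $X$, let
  $M(\bar\xi)$ be the model with underlying $\Gamma$-set
  $\Gamma \times I$ and labels $\theta(\gamma,i) = \gamma\xi_i$.
  For $\bar\gamma \in \Gamma^I$ and $\xi \in X$ we write
  $\bar\gamma\bar\xi = (\gamma_i\xi_i)_{i \in I}$ and
  $\bar\gamma\xi = (\gamma_i\xi)_{i \in I}$.

  Given a perturbation system for $T_X$ and
  $\bar\xi,\bar\zeta \in X^I$, let $\delta(\bar\xi,\bar\zeta)$ denote
  the distortion of the identity of $\Gamma \times I$, viewed as a
  correlation between $M(\bar\xi)$ and $M(\bar\zeta)$.
\end{ntn}

Thus $\delta(\bar\xi,\bar\zeta)$ is the cost of relabelling a family of
orbits.
Choosing a point in each orbit, we see that every model of uncountable
cardinality $\kappa$ is isomorphic to $M(\bar\xi)$ for some
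$\bar\xi \in X^\kappa$.

\begin{lem}
  \label{lem:Cost}
  For any perturbation system for $T_X$:
  \begin{enumerate}
  \item The function $\delta$ is a $[0,\infty]$-valued metric on $X^I$,
    lower semi-continuous in the product topology.
  \item The distance $\delta(\bar\xi,\bar\zeta)$ is the supremum of the
    distances between corresponding finite subfamilies, and does not
    change when the families are re-indexed.
  \item For all $\bar\gamma \in \Gamma^I$ we have
    $M(\bar\gamma\bar\xi) \cong M(\bar\xi)$ and
    $\delta(\bar\gamma\bar\xi,\bar\gamma\bar\zeta)
    = \delta(\bar\xi,\bar\zeta)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By quantifier elimination, the type in $M(\bar\xi)$ of a fixed finite
  tuple from $\Gamma \times I$ depends only on those $\xi_i$ whose
  index occurs in the tuple, and depends on them continuously.
  The first two items follow.
  For the third, the single map
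  $(\gamma,i) \mapsto (\gamma\gamma_i,i)$ is both an isomorphism
  $M(\bar\gamma\bar\xi) \to M(\bar\xi)$ and an isomorphism
  $M(\bar\gamma\bar\zeta) \to M(\bar\zeta)$.
\end{proof}

\begin{lem}
  \label{lem:Criterion}
  Let $\kappa$ be uncountable and fix a point $\xi_* \in X$.
  Then $T_X$ is $\kappa$-categorical up to perturbation if and only if
  for every $\bar\xi \in X^\kappa$ and $\varepsilon > 0$ there is
  $\bar\gamma \in \Gamma^\kappa$ such that
  $\delta(\bar\gamma\xi_*,\bar\xi) \leq \varepsilon$.
\end{lem}
\begin{proof}
  Let $M_*$ be the model associated with the constant family of length
  $\kappa$ and value $\xi_*$.
  Since $M(\bar\gamma\xi_*) \cong M_*$, the condition implies that
  every model of cardinality $\kappa$ is isomorphic to $M_*$ up to
  perturbation.

  Conversely, apply Lemma~\ref{lem:Formula} to the formulae $x = y$ and
  $\gamma x = y$, where $\gamma$ runs over a finite generating set.
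  We see that any correlation of small enough distortion is an
  equivariant bijection.
  So categoricity provides an equivariant bijection
  $f\colon M_* \to M(\bar\xi)$ with $\dis(f) \leq \varepsilon$.
  The points $a_i = f^{-1}(1,i)$ represent the orbits of $M_*$, and
  $\theta(a_i) = \gamma_i\xi_*$ for some $\gamma_i \in \Gamma$.
  Then $(\gamma,i) \mapsto \gamma a_i$ is an isomorphism
  $M(\bar\gamma\xi_*) \to M_*$ whose composition with $f$ is the
  identity of $\Gamma \times \kappa$.
  Hence $\delta(\bar\gamma\xi_*,\bar\xi) = \dis(f) \leq \varepsilon$.
\end{proof}

\section{Logical neighbourhoods}
\label{sec:Neighbourhoods}

Throughout this section $X$ is a minimal flow, $\xi_* \in X$, and $T_X$
is equipped with an arbitrary perturbation system.

By Lemma~\ref{lem:QE} we may identify $X$ with $\tS_1(T_X)$.
Recall that a type-definable set is definable when each of its metric
neighbourhoods is a logical neighbourhood
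\cite[Section~1]{BY:Groups}.
We wish to obtain the same property for the points of $X$, with respect
to the perturbation distance.
The comparison of Cantor-Bendixson ranks of translates in
\cite[Section~2]{BY:Groups} has a very simple analogue here, since the
translations are homeomorphisms of the whole space and the analysis
must end after one step.
In this form it is a familiar argument in topological dynamics.

\begin{lem}
  \label{lem:Translation}
  Let a group act by homeomorphisms on a compact space $Y$, with all
  orbits dense, and let $\cS$ be an invariant family of closed subsets
  of $Y$.
  If countably many members of $\cS$ cover a non-meagre set, then every
  point of $Y$ has a neighbourhood in $\cS$.
\end{lem}
\begin{proof}
  Consider the Cantor-Bendixson derivative relative to $\cS$:
  \begin{gather*}
    Y' = Y \smallsetminus \bigcup_{F \in \cS} F^\circ.
  \end{gather*}
  By assumption some member of $\cS$ has non-empty interior, so
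  $Y' \neq Y$.
  As $Y'$ is closed and invariant, it is empty.
\end{proof}

We first apply this to tuples of a fixed length.

\begin{prp}
  \label{prp:FinitePowers}
  Assume that $T_X$ is $\kappa$-categorical up to perturbation for some
  uncountable $\kappa$.
  Then:
  \begin{enumerate}
  \item It is $\lambda$-categorical up to perturbation whenever
    $\aleph_1 \leq \lambda \leq \kappa$.
  \item For each finite $k \geq 1$, the metric $\delta$ induces the
    product topology on $X^k$.
    In particular, the flow $X$ is equicontinuous.
  \end{enumerate}
\end{prp}
\begin{proof}
  A family of length at most $\kappa$ can be extended to one of length
  $\kappa$, and passing to subfamilies does not increase $\delta$.
  So the condition of Lemma~\ref{lem:Criterion} holds for all shorter
  families as well, which proves the first item.

  In particular, for each $\varepsilon > 0$ the space $X^k$ is covered
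  by the countably many balls
  $\{\bar\xi\colon \delta(\bar\gamma\xi_*,\bar\xi) \leq \varepsilon\}$,
  $\bar\gamma \in \Gamma^k$.
  These are closed, by lower semi-continuity.
  The group $\Gamma^k$ acts on $X^k$ with dense orbits and preserves
  $\delta$.
  By Lemma~\ref{lem:Translation}, every point of $X^k$ has a
  neighbourhood of $\delta$-diameter at most $2\varepsilon$.
  Thus the identity $X^k \to (X^k,\delta)$ is continuous, and by
  compactness it is a homeomorphism.
  For $k = 1$ we obtain a compatible invariant metric on $X$.
\end{proof}

The neighbourhoods we have just found depend on $k$.
We now determine when they can be chosen independently of it.

\begin{dfn}
  A set $U \subseteq X$ is \emph{$\varepsilon$-small} if
  $\delta(\bar\xi,\bar\zeta) \leq \varepsilon$ for every finite
  $k \geq 1$ and all $\bar\xi,\bar\zeta \in U^k$.
\end{dfn}

By Lemma~\ref{lem:Cost}, the same bound then holds for families of any
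length, and closures and translates of $\varepsilon$-small sets are
$\varepsilon$-small.

\begin{thm}
  \label{thm:Transfer}
  The following are equivalent:
  \begin{enumerate}
  \item The theory $T_X$ is $\kappa$-categorical up to perturbation for
    some $\kappa \geq \non(\cM)$.
  \item For every $\varepsilon > 0$, every point of $X$ has an
    $\varepsilon$-small neighbourhood.
  \item The theory $T_X$ is $\kappa$-categorical up to perturbation for
    every uncountable $\kappa$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) $\Longrightarrow$ (ii).
  By minimality $X$ is either finite or a Cantor space, so it has a
  non-meagre subset $A$ of size at most $\kappa$.
  Choose $\bar\xi \in X^\kappa$ in which each point of $A$ occurs
  uncountably many times.
  By Lemma~\ref{lem:Criterion} there is $\bar\gamma \in \Gamma^\kappa$
  with $\delta(\bar\gamma\xi_*,\bar\xi) \leq \varepsilon/2$.
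  For $\gamma \in \Gamma$ let
  \begin{gather*}
    A_\gamma = \{\xi \in A\colon
    \xi_i = \xi \text{ and } \gamma_i = \gamma
    \text{ for infinitely many } i\}.
  \end{gather*}
  Since $\Gamma$ is countable, these sets cover $A$.
  Any $\bar\zeta \in A_\gamma^k$, even one with repetitions, can be
  written as $(\xi_{i_1},\ldots,\xi_{i_k})$ with the indices $i_j$
  distinct and $\gamma_{i_j} = \gamma$.
  It is therefore within $\varepsilon/2$ of the constant tuple
  $(\gamma\xi_*,\ldots,\gamma\xi_*)$.
  Thus $A_\gamma$ is $\varepsilon$-small, and so is its closure.
  Now apply Lemma~\ref{lem:Translation} to the family of closed
  $\varepsilon$-small sets.

  (ii) $\Longrightarrow$ (iii).
  Let $U$ be an $\varepsilon$-small neighbourhood of $\xi_*$.
  Given $\bar\xi \in X^\kappa$, use minimality to choose
  $\gamma_i \in \Gamma$ such that $\gamma_i^{-1}\xi_i \in U$.
  Lemma~\ref{lem:Cost} gives
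  $\delta(\bar\gamma\xi_*,\bar\xi) \leq \varepsilon$, and we conclude by
  Lemma~\ref{lem:Criterion}.

  (iii) $\Longrightarrow$ (i).
  Clear.
\end{proof}

\section{The main theorem (version with predicates)}
\label{sec:First}

The previous section tells us what a counterexample must look like.
The flow has to be equicontinuous, and moving a bounded number of
labels slightly has to be cheap.
Yet moving arbitrarily many labels within an open set has to be
expensive.
We shall achieve this by charging for the entropy of the set of
displacements.

\subsection{The perturbation system}

From now on $X = \bZ_2$, on which $\Gamma = \bZ$ acts by translation,
$\xi_* = 0$, and $T = T_X$.
This is the theory described in the Introduction, and we write $S$ for
the action of the generator $1$.

\begin{ntn}
  For non-empty $C \subseteq \bZ_2$, let $N_n(C)$ be the number of
  residue classes modulo $2^n$ which meet $C$, and let
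  \begin{gather*}
    \ent(C) = \sup_{n \geq 1} \frac{\log N_n(C \cup \{0\})}{n}.
  \end{gather*}
  Let $h\colon \bZ_2 \to [0,1]$ be the continuous injection
  $\sum a_k2^k \mapsto \sum 2a_k3^{-k-1}$, where $a_k \in \{0,1\}$.
  If $a \equiv b \pmod{2^n}$ then $|h(a)-h(b)| \leq 3^{-n}$.
\end{ntn}

For each $n \geq 1$ we define a $[0,1]$-valued definable predicate
$Q_n$ of arity $2^n$:
\begin{align*}
  Q_1(x_1,x_2)
  & = \begin{cases} 1 & x_2 = Sx_1, \\ 0 & \text{otherwise}, \end{cases}
  \\
  Q_2(x_1,\ldots,x_4) & = h\bigl( \theta(x_1) \bigr), \\
  Q_n(x_1,\ldots,x_{2^n})
  & = \frac{1}{n} \log
  N_n\bigl( \{\theta(x_1),\ldots,\theta(x_{2^n})\} \bigr)
  \qquad (n \geq 3).
\end{align*}
For a bijection $f\colon M \to M'$ between models of $T$, let
\begin{gather*}
  \|f\| = \sup_{n \geq 1} \, \sup_{\bar a \in M^{2^n}}
  \bigl| Q_n(\bar a) - Q_n(f\bar a) \bigr|.
\end{gather*}

For $p,q \in \tS_m(T)$ let
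$\delta(p,q) = \sup_\varphi |\varphi^p - \varphi^q|$.
Here $\varphi$ runs over the predicates $Q_n$, with arbitrary
substitutions of the $m$ variables, and over the $\{0,1\}$-valued
formulae $x_i = S^kx_j$.
These separate types by quantifier elimination, and a supremum of
continuous functions is lower semi-continuous, so $\delta$ is a
perturbation system.
The correlations of distortion less than $1$ are exactly the bijections
$f$ with $\|f\| < 1$, and for those $\dis(f) = \|f\|$.
Thus two models are isomorphic up to perturbation if and only if there
are bijections $f$ between them with $\|f\|$ arbitrarily small.

\begin{lem}
  \label{lem:Entropy}
  Let $\bar\xi,\bar\zeta \in \bZ_2^I$ and
  $C = \{\zeta_i - \xi_i\colon i \in I\}$.
  Then
  \begin{gather*}
    \sup_{n \geq 3} \frac{\log N_n(C)}{n}
    \leq \delta(\bar\xi,\bar\zeta)
    \leq \ent(C).
  \end{gather*}
\end{lem}
\begin{proof}
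  Let $n \geq 3$.
  Choose $N_n(C)$ indices $i$ for which the differences
  $\zeta_i - \xi_i$ are distinct modulo $2^n$.
  In each of the corresponding orbits choose a point whose label in
  $M(\bar\xi)$ is divisible by $2^n$.
  There are at most $2^n$ such points, and we list them, with
  repetitions, as a $2^n$-tuple.
  On this tuple $Q_n$ takes the value $0$ in $M(\bar\xi)$ and the value
  $\frac{1}{n}\log N_n(C)$ in $M(\bar\zeta)$.
  This proves the first inequality.

  For the second, note that relabelling affects neither $Q_1$ nor the
  formulae $x_i = S^kx_j$.
  Let $n \geq 3$, and let $B$ and $B'$ be the sets of labels of a
  $2^n$-tuple in $M(\bar\xi)$ and $M(\bar\zeta)$ respectively.
  Then $B' \subseteq B+C$ and $B \subseteq B'-C$, whereby
  \begin{gather*}
    N_n(B') \leq N_n(B)N_n(C), \qquad N_n(B) \leq N_n(B')N_n(C).
  \end{gather*}
  So $Q_n$ changes by at most $\ent(C)$.
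  It remains to consider $Q_2$, and we may assume that $C \neq \{0\}$.
  Let $n \geq 1$ be least such that $N_n(C \cup \{0\}) \geq 2$.
  Then $C \subseteq 2^{n-1}\bZ_2$, so $Q_2$ changes by at most
  $3^{1-n} \leq 1/n \leq \ent(C)$.
\end{proof}

\begin{cor}
  \label{cor:NotCategorical}
  The theory $T$ is not $\kappa$-categorical up to perturbation for any
  $\kappa \geq \non(\cM)$.
\end{cor}
\begin{proof}
  Let $\bar\xi$ be constantly zero and let $\bar\zeta$ enumerate
  $2^m\bZ_2$.
  By Lemma~\ref{lem:Entropy} we have
  $\delta(\bar\xi,\bar\zeta) \geq (n-m)/n$ for all large $n$.
  So no neighbourhood of zero is $\frac12$-small, and
  Theorem~\ref{thm:Transfer} applies.
\end{proof}

\subsection{Packing dimension}

The upper box dimension and the packing dimension of non-empty subsets
of $\bZ_2$ are given by
\begin{gather*}
  \dimB C = \limsup_n \frac{\log N_n(C)}{n},
  \qquad
  \dimP A = \inf \Bigl\{ \sup_j \dimB A_j\colon
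  A \subseteq \bigcup_{j \geq 1} A_j \Bigr\}.
\end{gather*}
The same formulae, with dyadic intervals of length $2^{-n}$ in place of
residue classes, give the usual dimensions of subsets of $[0,1]$ (see
\cite{Tricot}).
The map $b\colon \sum a_k2^k \mapsto \sum a_k2^{-k-1}$ sends $\bZ_2$
onto $[0,1]$, and the residue classes modulo $2^n$ onto the closed
dyadic intervals of length $2^{-n}$.
The number of these intervals which meet $b(C)$ lies between $N_n(C)$
and $3N_n(C)$, so $b$ preserves both dimensions.
It therefore makes no difference whether the following definition is
read in $\bZ_2$ or in the real line.

\begin{dfn}
  We denote by $\non(\cP)$ the least cardinality of a set of positive
  packing dimension.
\end{dfn}

\begin{lem}
  \label{lem:Cover}
  Let $A \subseteq \bZ_2$ be non-empty with $\dimP A = 0$, and let
  $\varepsilon > 0$.
  Then there is $C \subseteq \bZ_2$ such that
  $\ent(C) \leq \varepsilon$ and $A \subseteq \bZ + C$.
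\end{lem}
\begin{proof}
  Cover $A$ by non-empty sets $A_j$, $j \geq 1$, with
  $\dimB A_j < \varepsilon/2$.
  Choose integers $0 < m_1 < m_2 < \cdots$ so large that
  \begin{gather*}
    j+1 \leq 2^{\varepsilon m_j/2},
    \qquad
    N_n(A_j) \leq 2^{\varepsilon n/2} \quad \text{for all } n > m_j.
  \end{gather*}
  Let $C_j$ be obtained from $A_j$ by replacing the lowest $m_j$ binary
  digits of each element with zeros, and let $C = \bigcup_j C_j$.
  Each element has been moved by an integer, so
  $A \subseteq \bZ + C$.

  If $n \leq m_j$ then $C_j$ meets only the class of zero modulo $2^n$,
  and if $n > m_j$ then $N_n(C_j) \leq N_n(A_j)$.
  Thus $N_n(C \cup \{0\}) = 1$ for $n \leq m_1$, while for
  $m_j < n \leq m_{j+1}$ we have
  \begin{gather*}
    N_n(C \cup \{0\})
    \leq 1 + j2^{\varepsilon n/2}
    \leq (j+1)2^{\varepsilon n/2}
    \leq 2^{\varepsilon n}.
    \qedhere
  \end{gather*}
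\end{proof}

The only set-theoretic input we need at this point is one direction of
Bartoszy\'nski's characterisation of $\add(\cN)$.

\begin{fct}[{\cite{Bartoszynski}, see also \cite[Section~5]{Blass}}]
  \label{fct:Slalom}
  Let $F \subseteq \omega^\omega$ have cardinality less than
  $\add(\cN)$.
  Then there are sets $\Phi_n \subseteq \omega$ with
  $|\Phi_n| \leq n^2$ such that every $g \in F$ satisfies
  $g(n) \in \Phi_n$ for all but finitely many $n$.
\end{fct}

\begin{lem}
  \label{lem:LowerBound}
  We have $\add(\cN) \leq \non(\cP)$.
\end{lem}
\begin{proof}
  Let $A \subseteq \bZ_2$ with $0 < |A| < \add(\cN)$.
  Apply Fact~\ref{fct:Slalom} to the functions
  $n \mapsto (a \bmod 2^n)$ for $a \in A$, and let
  \begin{gather*}
    A_j = \{a \in A\colon
    (a \bmod 2^n) \in \Phi_n \text{ for all } n \geq j\}.
  \end{gather*}
  These sets cover $A$.
  Each non-empty $A_j$ satisfies $N_n(A_j) \leq n^2$ for $n \geq j$, so
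  its upper box dimension is zero.
\end{proof}

\subsection{The categoricity spectrum}

\begin{thm}
  \label{thm:First}
  Let $\kappa$ be uncountable.
  Then $T$ is $\kappa$-categorical up to perturbation if and only if
  $\kappa < \non(\cP)$.
  This holds when $\kappa < \add(\cN)$ and fails when
  $\kappa \geq \non(\cM)$.
\end{thm}
\begin{proof}
  Assume that $\kappa < \non(\cP)$, and let
  $\bar\xi \in \bZ_2^\kappa$ and $\varepsilon > 0$.
  The set $\{\xi_i\colon i < \kappa\}$ has packing dimension zero.
  Take $C$ as in Lemma~\ref{lem:Cover}, and choose integers $\gamma_i$
  such that $\xi_i - \gamma_i \in C$.
  By Lemma~\ref{lem:Entropy} we have
  $\delta(\bar\gamma,\bar\xi) \leq \ent(C) \leq \varepsilon$.
  Since $\xi_* = 0$, this is the condition of
  Lemma~\ref{lem:Criterion}.

  Conversely, assume that $T$ is $\kappa$-categorical up to
  perturbation.
  Let $A = \{\xi_i\colon i < \kappa\} \subseteq \bZ_2$ and
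  $\varepsilon > 0$.
  By Lemma~\ref{lem:Criterion} there is $\bar\gamma \in \bZ^\kappa$
  with $\delta(\bar\gamma,\bar\xi) \leq \varepsilon$.
  By Lemma~\ref{lem:Entropy}, the set
  $C = \{\xi_i - \gamma_i\colon i < \kappa\}$ satisfies
  $\dimB C \leq \varepsilon$.
  Countably many translates of $C$ cover $A$, so
  $\dimP A \leq \varepsilon$.
  As $\varepsilon$ was arbitrary, $\dimP A = 0$.

  The last assertion follows from Lemma~\ref{lem:LowerBound} and
  Corollary~\ref{cor:NotCategorical}.
\end{proof}

\section{The main theorem (full version)}
\label{sec:Full}

For a bijection $g$ between metric spaces let $L(g)$ be the larger of
the Lipschitz constants of $g$ and $g^{-1}$.
The \emph{Lipschitz distance} between two metric spaces is the infimum
of $\log L(g)$ over all bijections between them.

That arbitrary metric structures can be coded in pure metric spaces was
shown by Hanson \cite{Hanson:Metric}.
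We need a coding which also turns uniform perturbations of the $Q_n$
into Lipschitz perturbations, so we give a direct construction.
Each predicate is placed at its own scale, and the Lipschitz distance
sees all scales equally well.

Let $M$ be a model of $T$.
Define \emph{levels} $Z_0 = M$ and $Z_{n+1} = Z_n \times Z_n$, so $Z_n$
may be identified with $M^{2^n}$.
Let $Z(M)$ be the disjoint union of the levels and of one more point
$*$.
With the convention $Q_0 = 0$, set
\begin{gather*}
  r(*) = 0, \qquad
  r(u) = 4^{-n-1} \cdot 2^{Q_n(u)} \quad \text{for } u \in Z_n.
\end{gather*}
On $Z_n$ the function $r$ takes values in
$[4^{-n-1},2\cdot 4^{-n-1}]$, and consecutive intervals are separated
by a factor of $2$.
For $u = (u',u'') \in Z_{n+1}$ and $v \in Z_n$ let
\begin{gather*}
  t(u,v) = \tfrac13 \mathbf{1}_{v = u'} + \tfrac23 \mathbf{1}_{v = u''},
  \\
  d(u,v) = d(v,u) = r(v) + \bigl( 1-t(u,v) \bigr) r(u).
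\end{gather*}
For every other pair of distinct points let $d(u,v) = r(u)+r(v)$.

In all cases, distinct points satisfy
\begin{gather}
  \label{eq:Bounds}
  \max\bigl( r(u),r(v) \bigr) \leq d(u,v) \leq r(u)+r(v).
\end{gather}
The triangle inequality follows at once, so $d$ is a metric, of
diameter at most $\frac12$.
It also follows that $*$ is the unique non-isolated point, and that a
Cauchy sequence which is not eventually constant converges to $*$.
Thus $Z(M)$ is a complete metric space of density $|M|$.

\begin{lem}
  \label{lem:Lipschitz}
  Two models $M$ and $M'$ of $T$ are isomorphic up to perturbation if
  and only if $Z(M)$ and $Z(M')$ are at Lipschitz distance zero.
\end{lem}
\begin{proof}
  A bijection $f\colon M \to M'$ induces a bijection
  $g\colon Z(M) \to Z(M')$ which preserves $*$, the levels and $t$.
  It multiplies each value of $r$ by a factor between $2^{-\|f\|}$ and
  $2^{\|f\|}$.
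  Every distance is a combination of values of $r$ with non-negative
  coefficients which $g$ preserves, so $\log L(g) \leq \|f\|$.

  Conversely, let $g\colon Z(M) \to Z(M')$ be a bijection with
  $L = L(g) \leq 1.005$.
  Being a homeomorphism, $g$ sends $*$ to $*$.
  It therefore changes $r = d(\cdot,*)$ by a factor of at most $L < 2$,
  and so preserves the levels.
  For $u \in Z_{n+1}$ and $v \in Z_n$ we have
  \begin{gather}
    \label{eq:t}
    t(u,v) = 1 + \frac{r(v)}{r(u)} - \frac{d(u,v)}{r(u)}.
  \end{gather}
  The two fractions are at most $8$ and $9$ respectively, and $g$
  multiplies each by a factor between $L^{-2}$ and $L^2$.
  Hence
  \begin{gather*}
    |t(gu,gv) - t(u,v)| \leq 17(L^2-1) < \tfrac13.
  \end{gather*}
  As $t$ takes values in $\{0,\frac13,\frac23,1\}$, it is preserved by
  $g$, which means that $g(u',u'') = (gu',gu'')$.
  Thus $g$ is induced by its restriction $f\colon M \to M'$ to $Z_0$.
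  Finally, for $u \in Z_n$,
  \begin{gather*}
    |Q_n(gu) - Q_n(u)|
    = \left| \log \frac{r(gu)}{r(u)} \right| \leq \log L,
  \end{gather*}
  so $\|f\| \leq \log L$.
\end{proof}

\begin{lem}
  \label{lem:Elementary}
  Up to isometry, the spaces $Z(M)$ for $M \models T$ are precisely the
  models of a complete theory $T_{\Lip}$ in the language of pure metric
  spaces.
\end{lem}
\begin{proof}
  First, $Z(M)^\cU \cong Z(M^\cU)$ for every ultrafilter $\cU$.
  Indeed, a family of points along which $r$ tends to zero represents
  $*$.
  Any other family lies in a single level $Z_n$ on a set in $\cU$.
  This level is uniformly discrete by \eqref{eq:Bounds}, so its
  ultrapower is $(M^\cU)^{2^n}$.
  The functions $r$ and $t$, and hence $d$, commute with ultralimits
  because the $Q_n$ are definable predicates.
  Since $T$ is complete, any two of its models have isomorphic
  ultrapowers.
  So all the spaces $Z(M)$ have the same theory, which we call
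  $T_{\Lip}$.

  Now let $Y \models T_{\Lip}$.
  It embeds elementarily in an ultrapower of one of the spaces $Z(M)$,
  so we may assume that $Y \preceq Z(N)$ for some $N \models T$.
  We have $r \leq \frac14$, with equality on the infinite set $Z_0$,
  and therefore
  \begin{gather*}
    r(x) = \sup_y d(x,y) - \tfrac14.
  \end{gather*}
  Thus $r$ is definable from the metric.
  Its infimum on $Y$ is zero and $Y$ is complete, so $* \in Y$.

  The indicator function of each level is a continuous function of $r$,
  and so is definable.
  By \eqref{eq:t}, the same is then true, for each $n$, of the
  indicator function of the relation
  ``$v,w \in Z_n$ and $u = (v,w) \in Z_{n+1}$''.
  By elementarity, $Y$ contains such a pair $(v,w)$ if and only if it
  contains both $v$ and $w$.
  For $v,w \in Z_0$, the relation $w = Sv$ holds if
  $r\bigl( (v,w) \bigr) = \frac18$ and fails if
  $r\bigl( (v,w) \bigr) = \frac1{16}$, and these are the only possible
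  values.
  By elementarity again, $M = Y \cap Z_0$ is non-empty and closed under
  $S$ and $S^{-1}$.
  Hence $M$ is a model of $T$, and $Y = Z(M)$.
\end{proof}

\begin{thm}
  \label{thm:Main}
  Let $\kappa$ be uncountable.
  Any two models of $T_{\Lip}$ of density $\kappa$ are at Lipschitz
  distance zero if and only if every set of at most $\kappa$ reals has
  packing dimension zero.
  This holds when $\kappa < \add(\cN)$ and fails when
  $\kappa \geq \non(\cM)$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:Elementary}, the models of $T_{\Lip}$ of density
  $\kappa$ are the spaces $Z(M)$ with $M \models T$ and $|M| = \kappa$.
  Now apply Lemma~\ref{lem:Lipschitz} and Theorem~\ref{thm:First}.
\end{proof}

\section{An application: independence results}
\label{sec:Application}

Martin's Axiom implies that $\add(\cN) = 2^{\aleph_0}$
\cite{MartinSolovay}, and for each $n \geq 1$ it is consistent with
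$2^{\aleph_0} = \aleph_{n+1}$ \cite{SolovayTennenbaum}.

\begin{cor}
  \label{cor:Failure}
  Under $\mathrm{MA}+\neg\mathrm{CH}$, Morley's Theorem up to
  perturbation fails for the Lipschitz distance between pure metric
  spaces.
  Moreover:
  \begin{enumerate}
  \item For each $n \geq 1$ it is consistent that the uncountable
    cardinals in which $T_{\Lip}$ is categorical up to Lipschitz
    perturbation are exactly $\aleph_1,\ldots,\aleph_n$.
  \item Whether $T_{\Lip}$ is $\aleph_1$-categorical up to Lipschitz
    perturbation is independent of ZFC.
  \end{enumerate}
\end{cor}
\begin{proof}
  Under Martin's Axiom, Theorem~\ref{thm:Main} says that $T_{\Lip}$ is
  categorical up to Lipschitz perturbation in an uncountable $\kappa$
  if and only if $\kappa < 2^{\aleph_0}$.
  Under CH, the same theorem says that this fails for
  $\kappa = \aleph_1$.
\end{proof}

\begin{cor}
  \label{cor:Independence}
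  Restricted to the theories $T_X$ of minimal flows, with arbitrary
  perturbation systems, Morley's Theorem up to perturbation is
  independent of ZFC.
  It is true if $\non(\cM) = \aleph_1$, for instance under CH, and
  false if $\add(\cN) > \aleph_1$.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:Transfer} and Theorem~\ref{thm:First}
  respectively.
\end{proof}

No additional axiom is needed to see that the step from saturation to
isomorphism breaks down.
Let us call an uncountable model $M$ of $T$ \emph{saturated up to
perturbation} if the following holds: for every $A \subseteq M$ with
$|A| < |M|$, every $p \in \tS_k(A)$ and every $\varepsilon > 0$, there
is a bijection $f$ from $M$ onto a model $M'$ such that
$\|f\| \leq \varepsilon$, the restriction of $f$ to $A$ is elementary,
and $M'$ realises $f(p)$.

\begin{prp}
  Every uncountable model of $T$ is saturated up to perturbation.
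  Nonetheless, $T$ has two models of cardinality $2^{\aleph_0}$ which
  are not isomorphic up to perturbation.
\end{prp}
\begin{proof}
  A realisation of $p$ meets $\ell \leq k$ orbits which are disjoint
  from $A$.
  Choose a point in each, and let $\zeta_1,\ldots,\zeta_\ell$ be their
  labels.
  By quantifier elimination, $p$ is realised in any model containing
  $A$ in which these labels occur in $\ell$ distinct orbits disjoint
  from $A$.

  Given $m \geq 1$, choose $\ell$ orbits of $M$ disjoint from $A$, and
  in the $j$th of them a point whose label is congruent to $\zeta_j$
  modulo $2^m$.
  Obtain $M'$ by relabelling these orbits so that the chosen points
  have labels $\zeta_j$, and let $f$ be the identity.
  The set $C$ of displacements is contained in $2^m\bZ_2$ and has at
  most $k$ non-zero elements.
  By Lemma~\ref{lem:Entropy} we get
  $\|f\| \leq \ent(C) \leq \frac{1}{m}\log(k+1)$, which is at most
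  $\varepsilon$ for large $m$.

  The second assertion is a case of
  Corollary~\ref{cor:NotCategorical}.
\end{proof}

We end with two questions which our arguments do not answer.

\begin{qst}
  Is Morley's Theorem up to perturbation, for all countable theories,
  consistent with ZFC?
  Does it follow from CH?
\end{qst}

\begin{qst}
  Does it hold for the Gromov-Hausdorff distance, or for the
  Banach-Mazur distance?
  Our example relies on the sensitivity of the Lipschitz distance to
  unrelated configurations at arbitrarily small scales.
\end{qst}

\end{document}
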